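\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\U}{\mathcal U}

\title{\bf Exact Densities of General Distributions of Zeroes\\
for Planar Ising Models on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of partition function zeroes near the critical point is derived
for every doubly periodic planar Ising ferromagnet with toroidal boundary
conditions, including those whose zeroes fill areas and are degenerate. The
limiting distribution is shown to exist. The cumulative density is quadratic,
with one quarter of the specific-heat amplitude as its coefficient and with a
uniform bound on finite-size errors. For the anisotropic square lattice,
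convergence is proved in the whole complex plane.
\end{abstract}

\section{Introduction}

The strength of a phase transition is reflected in the rate at which
partition function zeroes accumulate at the critical point \cite{Fisher}.
Janke and Kenna \cite{JK} turned this into a finite-size technique, in which
the cumulative density of zeroes is fitted to $G(r)\propto r^{2-\alpha}$,
with $\alpha$ the specific-heat exponent.

The zeroes need not lie on curves. Areas of zeroes were found for anisotropic
Ising models \cite{SK,SC} and for the isotropic bathroom-tile lattice
\cite{MS}, and Stephenson \cite{St} obtained a scaling form for their density.
Janke, Johnston and Kenna \cite{JJK} extended the finite-size technique to
such distributions and to degenerate zeroes. Their fits for three
two-dimensional models were compatible with $\alpha=0$.

Exact information on these densities has come from single products over
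momenta, or from the integrals to which they converge. Such products arise
for Brascamp--Kunz boundary conditions \cite{BK,LW}, and for the triangular
and honeycomb analogues constructed recently by Li and Wang \cite{LiWang}.
On a torus the partition function is instead a sum of four products
\cite{Kaufman}. For the bathroom-tile lattice, \cite{JJK} kept one of them
and assumed it to be representative.

That assumption needs proof. Inside an area of zeroes the four products have
the same exponential size, and a strong enough cancellation would displace a
finite fraction of the zeroes. The finite-size asymptotics of \cite{FF,KSW}
concern real couplings, and the rigorous theory of zeroes for periodic
boundary conditions in \cite{Biskup} concerns first-order transitions. To our
knowledge, the area distribution has not been established on the torus even
for the square lattice.

Here we establish it near the critical point of every periodic planar
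ferromagnet, and we replace the fitted power law by a counting theorem with
an exact amplitude and an error bound. These results are stated and proved in
Sec.~2. In Sec.~3 we return to the examples of \cite{JJK}: (a) the anisotropic
square lattice, for which we treat the whole complex plane, (b) the
bathroom-tile lattice and (c) free Wilson fermions. Conclusions are drawn in
Sec.~4.

\section{Zeroes and their Densities on the Torus}

Consider a locally finite, doubly periodic planar graph whose faces are
discs, with periodic couplings $J_e>0$. Let $Z_L$ be its zero-field Ising
partition function on the torus of $V=L^2$ cells. Any periodic cell may be
used, so all rational aspect ratios are covered. We write
$t=\beta-\beta_c=x+iy$. The constants $c,C>0$ depend only on the model, and
zeroes are counted with multiplicity.

\subsection{Zeroes of a Single Product}

Let $P(k;t)$ be the Kac--Ward determinant of one cell at momentum
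$k\in\mathbb R^2/2\pi\mathbb Z^2$, multiplied by $4$ for each site and by
$\cosh^2\beta J_e$ for each edge. It is entire in $t$, an even trigonometric
polynomial in $k$, and real for real arguments. Put
$\Lambda_s=(2\pi/L)(\mathbb Z^2+s)$ modulo $2\pi$. We use two known facts.

First \cite{CDC},
\begin{equation}
 Z_L=\frac12\sum_{\sigma\in\{0,1/2\}^2}Z_\sigma ,\qquad
 Z_\sigma^2=\prod_{k\in\Lambda_\sigma}P(k;t),
 \label{four}
\end{equation}
where each $Z_\sigma$ is entire, and is positive for $\beta>0$ if
$\sigma\ne0$. A star will denote the sector $\sigma_*=(\frac12,\frac12)$.

Second, for $\beta>0$ the function $P$ is positive except at $k=0$, $t=0$.
There it has a node, that is, a zero with positive definite Hessian in $k$
\cite{CDC,Li,MR} (see also \cite[Sec.~1.3]{Cim}).

We also need the zero of $P(0;t)$ to be exactly double. Let $W_\gamma$ be the
high-temperature weight of the even subgraphs of the one-cell torus in the
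homology class $\gamma\in\mathbb Z_2^2$. Up to a positive factor, $P(0;t)$ is
the square of $1-\sum_{\gamma\ne0}W_\gamma/W_0$ \cite{CDC}. Read the subgraphs
as domain walls on the dual graph, and pass to its random-cluster model, which
has cluster weight $2$ and edge parameters $1-\tanh\beta J_e$. Then
$W_\gamma/W_0$ is the probability that no open cycle crosses $\gamma$ an odd
number of times. This event is decreasing and non-trivial. By Russo's formula
and the FKG inequality \cite{Grimmett}, its probability has a strictly
positive $\beta$-derivative, as required.

The Weierstrass preparation theorem now gives, near $k=0$, $t=0$,
\begin{equation}
 P(k;t)=U(k,t)\,[t-\zeta(k)]\,[t-\bar\zeta(k)],\qquad \zeta=\xi+i\omega .
 \label{prep}
\end{equation}
Here $U(0,0)>0$, and $\xi$ and $\omega^2$ are even real-analytic functions
vanishing at $k=0$. We may write $\omega^2=k\cdot Q(k)k$, with $Q$ an even,
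analytic, positive definite matrix. Then
\[
 q=Q(k)^{1/2}k=\omega(\cos\phi,\sin\phi)
\]
is an odd analytic change of coordinates.

Fix a small disc $\U=\{\omega<\omega_0\}$ and a much smaller square
$D=\{|x|,|y|<r_0\}$. For $t\in D$ we then have $\re U>0$ in $\U$ and
$\re P>0$ outside $\U$. If $\lambda(k)$ is any even determination of
$\ln P(k;t)$ that is principal outside $\U$, then
\begin{equation}
 Z_\sigma=\exp\frac12\sum_{k\in\Lambda_\sigma}\lambda(k)\qquad(\sigma\ne0).
 \label{half}
\end{equation}
Indeed, each pair $\pm k$ contributes $P(k;t)$ to the right side, and each
point with $k=-k$ lies outside $\U$ and contributes the principal root. The
right side is thus analytic in $D$ and positive for real $t$, and its square
is $Z_\sigma^2$. For $\sigma=0$, (\ref{half}) holds up to sign.

Define
\[
 f(t)=\frac1{8\pi^2}\int\ln|P(k;t)|\,d^2k,\qquad \mu=\frac1{2\pi}\Delta f .
\]
For real $t$, $f$ is the reduced free energy per cell. The map
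$k\mapsto\ln|P(k;\cdot)|$ is continuous into $L^1_{\rm loc}$, so
$V^{-1}\ln|Z_\sigma|\to f$ in $L^1_{\rm loc}$. Hence $\mu$ is the limiting
density of zeroes of each separate product. In the upper half of $D$ it is
the image of $d^2k/8\pi^2$ under $\zeta$. Its cumulative density is
\begin{equation}
 G(r)=\frac{{\rm area}\{\omega\le r\}}{8\pi^2}=ar^2+O(r^4),\qquad
 a=\left.\frac{\partial_t^2P}{8\pi\sqrt{\det\nabla_k^2P}}\right|_{k=0,\,t=0}.
 \label{G}
\end{equation}

The amplitude $a$ is tied to the specific heat. For real $t$,
\[
 f''(t)=\int_\U\frac{2[\omega^2-(t-\xi)^2]}{[\omega^2+(t-\xi)^2]^2}
 \frac{d^2k}{8\pi^2}+O(1).
\]
The region $\omega<|t|$ contributes $O(1)$. Elsewhere the integrand is
$2\omega^{-2}+O(1+t^2\omega^{-4})$. Therefore
\begin{equation}
 f''(t)=A\ln(1/|t|)+O(1),\qquad A=4a .
 \label{A}
\end{equation}

To find the shape of $\mu$, expand $\xi$ in homogeneous polynomials of $q$.
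Only even degrees occur. If every term is independent of $\phi$, then $\mu$
lies on an analytic arc. Otherwise let $m$ be the first degree that depends on
$\phi$, so that
\begin{equation}
 \xi=x_0(\omega)+\omega^mH(\phi,\omega),\qquad
 H(\phi,\omega)=h(\phi)+O(\omega^2).
 \label{shape}
\end{equation}
Here $x_0$ is an even polynomial and $h$ is a non-constant trigonometric
polynomial in $2\phi$. The Jacobian of $\zeta$ is then non-zero almost
everywhere, so $\mu$ has an area density $g$. It fills a cusp whose width at
height $y$ is of order $y^m$. Since $d^2k/d^2q$ is constant up to
$O(\omega^2)$,
\begin{equation}
 g(x,y)\simeq 2a\,y^{1-m}\,\mathcal F\!\left(\frac{x-x_0(y)}{y^m}\right)
 \qquad(y\downarrow0),
 \label{steph}
\end{equation}
in the sense of weak convergence in the scaled variable. Here $\mathcal F$ is
the probability density of $h(\phi)$ for uniform $\phi$. For $m=2$ it is an
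arcsine law. Equation (\ref{steph}) is Stephenson's form \cite{St} with
$\alpha=0$, centred on $x_0(y)$.

\subsection{Zeroes of the Full Partition Function}

Let $N_L(r)$ be the number of zeroes of $Z_L$ in $D$ with $0<y\le r$.

\begin{theorem}\label{main}
For every doubly periodic planar Ising ferromagnet as above, there are
$r_0,r_1,C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] The zeroes of $Z_L$ in $D$, each given weight $1/V$, converge
weakly to $\mu$ as $L\to\infty$. The limit therefore lies either on an
analytic arc or in a cusp with an even shape exponent $m$, in which it has
the area density (\ref{steph}).
\item[(ii)] With $A$ the specific-heat amplitude in (\ref{A}), for all $L$ and
all $1/L\le r\le r_1$,
\begin{equation}
 \Bigl|N_L(r)-\frac A4Vr^2\Bigr|\le C\bigl[Lr\ln(2+Lr)+Vr^3\bigr].
 \label{count}
\end{equation}
\end{enumerate}
\end{theorem}

Suppose the zeroes numbered $j,\dots,j+n_j-1$ share the height $r_j$. The
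density assigned to them in \cite{JJK} is $G_L(r_j)=(j+n_j/2-1)/V$, which
lies between the one-sided limits of $N_L/V$. Thus, for $1/L<r_j\le r_1$ and
any pattern of degeneracies,
\begin{equation}
 G_L(r_j)=\frac A4\,r_j^2
 \left[1+O\!\left(r_j+\frac{\ln(2+Lr_j)}{Lr_j}\right)\right].
 \label{est}
\end{equation}
This proves the ansatz of \cite{JJK} throughout the window $1/L\ll r\ll1$.

The proofs apply equally in any real-analytic local temperature variable. The
exponent $m$ does not depend on that choice, because a conformal map changes
the width of the cusp by a bounded factor.

\subsection{Counting the Zeroes}

We first prove (ii), starting from a zero-free region.

\begin{lemma}\label{free}
For $C_0$ large enough, suppose that $t\in D$ and
\[
 |x|\ge w(y):=C_0\bigl[y^2+L^{-1}\ln(2+L|y|)\bigr].
\]
Then each $Z_\sigma/Z_*$, with a suitable sign when $\sigma=0$, has a
logarithm of modulus at most $1/10$. In particular $Z_L/Z_*$ is within $1/4$
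of either $1$ or $2$.
\end{lemma}

\begin{proof}
Let $\rho(k)=|x|$ for $|k|\le C_1|t|$ and $\rho(k)=|k|$ otherwise, with $C_1$
a large constant. In the first range $|\xi|\le C|t|^2\le|x|/2$. Both brackets
in (\ref{prep}) then have modulus at least $|x|/2$, and one has modulus at
least $\omega$. In the second range $|P|\ge c|k|^2$. In either case
$|P|\ge c\rho(|k|+\rho)$.

Since $P$ is even, $\nabla_kP=O(|k|)$, also for complex $k$. It follows that
$|P(k+z)/P(k)-1|\le1/2$ for complex $z$ with $|z|\le c\rho(k)$. The principal
logarithm outside $\U$ extends across this disc to a continuous even
$\lambda$. By Cauchy's estimates, $\lambda$ is analytic for
$|\im k|\le c|x|$, with third derivatives $O(\rho^{-3})$.

Now $\int\rho^{-3}d^2k\le C|t|^2/|x|^3$. Shifting the contour and integrating
by parts three times bounds the Fourier coefficients:
\[
 |\hat\lambda(n)|\le C|t|^2|x|^{-3}|n|^{-3}e^{-c|x||n|}.
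\]
Poisson summation gives
\[
 \Bigl|\sum_{k\in\Lambda_\sigma}\lambda(k)-V\hat\lambda(0)\Bigr|
 \le C\frac{(L|t|)^2}{(L|x|)^3}\,e^{-cL|x|}.
\]
This is at most $1/10$ for large $C_0$, and (\ref{half}) completes the proof.
\end{proof}

The products cannot be compared pointwise across the cusp, so there we use
Backlund's method from the theory of the zeta function.

Since $N_L$ is monotone, it suffices to treat large $Lr$, and heights $r$ at
which neither $Z_L$ nor $Z_*$ has a zero. For small $r_1$ we then have
$w:=w(2r)\le r/20$. The rectangle $|x|\le2w$, $|y|\le r$ contains all zeroes
of $Z_L$ and $Z_*$ in $D$ with $|y|\le r$. By Lemma~\ref{free}, the argument
of $Z_L/Z_*$ changes by $O(1)$ along its vertical sides.

Let $t_1=2w+ir$, and let $\Pi_\sigma$ be the quadratic Taylor polynomial of
$\ln Z_\sigma$ at $t_1$. We claim that
\begin{equation}
 \ln|Z_\sigma(t)|\le\re\Pi_\sigma(t)+CVrw\qquad(|t-t_1|\le10w).
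 \label{upper}
\end{equation}
For $k\in\U$, both $\zeta(k)$ and $\bar\zeta(k)$ are at distance at least
$c(w+|\omega-r|)$ from $t_1$. This follows from $|\xi|\le w$ when
$\omega\le2r$, and from the imaginary parts otherwise. Apply the inequality
\[
 \ln|1+v|\le\re(v-v^2/2)+C|v|^3\qquad(v\in\mathbb C)
\]
to each bracket in (\ref{prep}). The remainder is at most
$Cw^3(w+|\omega-r|)^{-3}$. The factors $U$, and the momenta outside $\U$,
give $O(w^3)$ each. For $s\ge w$, at most $CVs(r+s)$ momenta have
$|\omega-r|\le s$. Summing over dyadic $s$ proves (\ref{upper}).

Lemma~\ref{free} holds in the disc $|t-t_1|\le w$. Cauchy's estimates
therefore give $\re(\Pi_\sigma-\Pi_*)=O(1)$ in the larger disc. Consequently
$Z_Le^{-\Pi_*}$ and $Z_*e^{-\Pi_*}$ are bounded there by $e^{CVrw}$, and both
have modulus at least $1/2$ at $t_1$.

Backlund's lemma \cite[Sec.~9.4]{Titchmarsh} says that if an analytic
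function is bounded by $e^B$ in a disc and has modulus at least $1/2$ at the
centre, its argument changes by $O(B+1)$ along a zero-free radial segment of
at most half the radius. Hence the argument of $Z_L/Z_*$ changes by $O(Vrw)$
along the top side, and by conjugation along the bottom side. Neither
function has real zeroes in $D$, so the argument principle gives
\[
 N_L(r)=\tfrac12\#\{k\in\Lambda_*:\omega(k)\le r\}+O(Vrw).
\]
The first term is $VG(r)+O(Lr)$. With (\ref{G}) and (\ref{A}), this proves
(\ref{count}).

\subsection{Absence of Cancellation inside the Cusp}

For part (i) it is enough to exclude cancellation at well-chosen points. The
reduction is a standard use of subharmonic functions (compare \cite{Sokal}).

\begin{lemma}\label{reduce}
Suppose that for almost every $t$ in a domain there are $t_L\to t$ with
\begin{equation}
 \liminf|Z_L(t_L)/Z_*(t_L)|>0,\qquad V^{-1}\ln|Z_*(t_L)|\to f(t).
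 \label{good}
\end{equation}
Then the zeroes of $Z_L$, each weighted by $1/V$, converge to $\mu$ in that
domain.
\end{lemma}

\begin{proof}
The subharmonic functions $u_L=V^{-1}\ln|Z_L|$ are locally bounded above and
do not tend to $-\infty$. They are therefore precompact in $L^1_{\rm loc}$,
and along a subsequence with subharmonic limit $u$ one has
$\limsup u_L(t_L)\le u(t)$ \cite[Theorem 4.1.9]{Hormander}. So (\ref{good})
gives $u\ge f$ almost everywhere, while (\ref{four}) gives $u\le f$. Hence
$u_L\to f$, and we take Laplacians.
\end{proof}

Next we compare the products when the symbol has isolated zeroes in $k$. Call
a complex linear form $\ell(s)$ on $\mathbb R^2$ \emph{non-degenerate} if it
vanishes only at $s=0$. Then $\ell\propto s_1\pm\tau s_2$ for a unique $\tau$
with $\im\tau>0$. In terms of Jacobi's theta constants, set
\[
 T_{(1/2,0)}(\ell)=\frac{\theta_2(\tau)}{\theta_3(\tau)},\qquad
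 T_{(0,1/2)}(\ell)=\frac{\theta_4(\tau)}{\theta_3(\tau)}.
\]
These are holomorphic in $\ell$, never vanish, and satisfy
$T_\sigma(\bar\ell)=\overline{T_\sigma(\ell)}$. Whenever $T_\sigma$ appears,
$\sigma$ is one of these two sectors. The following lemma is a
complex-valued counterpart of the asymptotics in \cite{FF,KSW}.

\begin{lemma}\label{theta}
Let $R_L$ be smooth functions of $k$ converging with all derivatives to a
function whose only zeroes $p_1,\dots,p_M$ have non-degenerate differentials
$\ell_1,\dots,\ell_M$. Suppose the corresponding zeroes $p_j^L$ of $R_L$
satisfy $Lp_j^L\to0$ modulo $2\pi$. Then
\[
 e^{-I_L}\frac{\prod_{\Lambda_\sigma}R_L}{\prod_{\Lambda_*}R_L}
 \longrightarrow\prod_{j=1}^MT_\sigma(\ell_j),\qquad
 I_L=\frac L{2\pi}\int(\sigma-\sigma_*)\cdot\frac{\nabla R_L}{R_L}\,d^2k .
\]
\end{lemma}

\begin{proof}
Put $\epsilon=2\pi/L$ and drop the index $L$ on $R$, $p_j$ and $\ell_j$. We
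integrate
\[
 \nabla_s\ln\prod_{\Lambda_s}R=\epsilon\sum_{\Lambda_s}\frac{\nabla R}R
\]
along the segment from $\sigma_*$ to $\sigma$, which avoids $\mathbb Z^2$.

Let $\psi$ be a smooth even cutoff, equal to $1$ near $0$. Subtract from
$\nabla R/R$ the terms $\psi(k-p_j)\nabla\ell_j/\ell_j(k-p_j)$, each of which
has integral zero. The remainder is bounded, and its second derivatives are
$O(|k-p_j|^{-2})$ near $p_j$. By the midpoint rule, its contribution is
$I_L+O(L^{-1}\ln L)$.

Each subtracted term contributes $\nabla\ell$ times
$\sum_n\psi(\epsilon(n+s'))/\ell(n+s')$, where $s'=s-p_j/\epsilon$ tends to
$s$ modulo $\mathbb Z^2$. Subtract from each summand its mean over a unit
cell. The means sum to zero, and the differences are $O(|n|^{-3})$ uniformly
in $\epsilon$. The sum therefore tends, uniformly on the segment, to
\[
 E(s)=\sum_{n\in\mathbb Z^2}\left[\frac1{\ell(n+s)}
 -\int_{[-1/2,1/2]^2}\frac{d^2v}{\ell(n+s+v)}\right].
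\]

For $z=\ell(s)=s_1+\tau s_2$ this is the Eisenstein--Kronecker function
\cite{Weil},
\[
 E(s)=\frac{\theta_1'(z|\tau)}{\theta_1(z|\tau)}+2\pi is_2 ,
\]
with $\theta_1$ normalised to have quasi-periods $1$ and $\tau$. To see this,
note that both sides are odd and periodic, and that $\partial/\partial\bar z$
of their difference is constant. Periodicity makes that constant zero. The
difference is then holomorphic, hence constant, hence zero.

At $z=1/2$, $\tau/2$ and $(1+\tau)/2$, the function $\theta_1$ equals
$\theta_2$, $ie^{-i\pi\tau/4}\theta_4$ and $e^{-i\pi\tau/4}\theta_3$
respectively. The integral $2\pi i\int s_2\,dz$ equals $-i\pi\tau/4$ for
$\sigma=(\frac12,0)$ and $-i\pi/2$ for $\sigma=(0,\frac12)$. So
$\exp\int E\,dz=T_\sigma(\ell)$. The case $\ell=s_1-\tau s_2$ follows by
complex conjugation.
\end{proof}

Assume now that $\mu$ fills a cusp, and take $t\in D$ with $y>0$. By
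(\ref{prep}) and (\ref{shape}), the real zeroes of $P(\cdot;t)$ are given by
\begin{equation}
 \omega=y,\qquad H(\phi,y)=X:=\frac{x-x_0(y)}{y^m}.
 \label{fermi}
\end{equation}
Call $t$ \emph{regular} if this equation has real roots $\phi$ and all of
them are simple. Let $\phi_1,\dots,\phi_M$ be these roots modulo $\pi$, and
let $\pm p_j(t)\in\U$ be the corresponding momenta. The number $M$ is bounded
in terms of $h$. The differential of $P$ at $p_j$ is proportional to
$\ell_j=d\zeta(p_j)$, which is non-degenerate. Define
\begin{equation}
 F(t)=1+\sum_\sigma\prod_{j=1}^MT_\sigma(\ell_j).
 \label{F}
\end{equation}

We shall find that $F$ is a limit of $2Z_L/Z_*$. Since theta constants
satisfy many identities, $F$ might conceivably vanish identically. We exclude
this by continuing to complex $X$, where the terms of (\ref{F}) become almost
positive.

\begin{lemma}\label{key}
For small enough $r_0$:
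\begin{enumerate}
\item[(a)] for each $y$, the zeroes of $F$ among the regular points $x+iy$
are isolated;
\item[(b)] if $\sum_jn_j\cdot p_j(t)$, with $n_j\in\mathbb Z^2$, is constant
on an open set of regular points, then the constant is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $K>1+\max_{\mathbb R}|h|$ large. The roots of $h(\phi)=-iK$ are then
simple, and their imaginary parts tend to $\pm\infty$ as $K\to\infty$. Next
choose $\eta_0$ such that $|h|>2K$ for $|\im\phi|\ge\eta_0$. Finally take
$r_0$ small.

In the strip $|\im\phi|\le\eta_0$, the function $H$ is holomorphic and close
to $h$, so no root of $H=X$ with $|X|\le K$ reaches the boundary. Each
$\phi_j$ can therefore be continued to $X=-iK$, along a path in
$\{|X|\le K,\ \im X<0\}$ that avoids the finitely many critical values of
$H(\cdot,y)$. At the endpoint $\phi_j$ is close to a root of $h=-iK$, and it
remains simple as $y\downarrow0$.

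For (b), continue the identity $\sum_jn_j\cdot p_j={\rm const}$, as an
identity in $(X,y)$, along this path and then let $y\downarrow0$. Since
$p_j=O(y)$, the constant vanishes.

For (a), we must show that $\ell_j$ stays non-degenerate along the path. In
the linear coordinates $\tilde k=Q(0)^{1/2}k$, write
\[
 \ell=d\zeta\propto\cos\Phi\,d\tilde k_1+\sin\Phi\,d\tilde k_2 .
\]
Non-degeneracy means $\im\Phi\ne0$. From (\ref{shape}),
\[
 d\zeta\propto d\omega+\delta\,\omega\,d\phi,\qquad
 \delta=\frac{y^{m-1}H_\phi}{i+\partial_\omega\xi}
 =-iy^{m-1}H_\phi\,[1+O(y)].
\]
Since $dq=[1+O(y^2)]\,d\tilde k$, we have
$\Phi=\phi+\arctan\delta+O(y^2)$. Regarded as a function of independent
variables $\phi$ and $\delta=O(y)$, this is holomorphic and real for real
arguments, and both its partial derivatives are $1+O(y)$. Hence
$\im\Phi=[1+O(y)]\im\phi+[1+O(y)]\im\delta$.

Put $\eta=\im\phi$ and $b=H_\phi(\re\phi,y)$, which is real. Then
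$H_\phi(\phi,y)=b+O(\eta)$, and since $m\ge2$,
\begin{equation}
 \im\Phi=[1+O(y)]\,\eta-[1+O(y)]\,y^{m-1}b .
 \label{imPhi}
\end{equation}
If $\im\Phi=0$, it follows that $\eta=O(y)$ and
\[
 \im X=\eta b+O(\eta^3)=\eta^2\bigl\{[1+O(y)]\,y^{1-m}+O(\eta)\bigr\}\ge0 .
\]
This cannot happen for $\im X<0$. So $F$ continues holomorphically along the
path, and each $\im\Phi_j$ keeps its sign.

At the start of the path $\eta=0$. By (\ref{imPhi}), the sign of $\im\Phi_j$
is then opposite to that of $H_\phi(\phi_j,y)$. Slopes at consecutive simple
roots of a periodic function alternate, so each sign occurs exactly $M/2$
times.

At the end of the path every $|\im\Phi_j|$ is large. Up to scalar factors,
half of the forms $\ell_j$ are therefore close to
$\ell_+=d\tilde k_1+i\,d\tilde k_2$, and half are close to $\bar\ell_+$. If
$K$ was chosen large enough, the continuation of $F$ is within $1/2$ of
\[
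 1+\sum_\sigma|T_\sigma(\ell_+)|^M\ \ge\ 1 .
\]
Thus $F$, which is analytic in $X$, cannot vanish identically on any interval
of regular points.
\end{proof}

We can now verify (\ref{good}). By conjugation we may take $y>0$. If
$P(\cdot;t)$ has no real zero, it has a smooth even logarithm as in
Lemma~\ref{free}. Then (\ref{half}) and Poisson summation give (\ref{good})
with $t_L=t$.

If $\mu$ lies on an arc, this covers almost every $t$. Otherwise, by
Lemma~\ref{key}(a), all but countably many of the remaining points on each
horizontal line are regular with $F(t)\ne0$. Fix such a point $t$.

\medskip\noindent{\em Choice of $t_L$.}
Pick $t'$ uniformly in a small disc about $t$, and consider the vector
$\frac12L(p_1(t'),\dots,p_M(t'))$ modulo $2\pi$. Its Fourier coefficient of
index $(n_j)$ tends to zero if $\sum_jn_j\cdot p_j$ is non-constant, by
analyticity and the Riemann--Lebesgue lemma. Otherwise that coefficient equals
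$1$, by Lemma~\ref{key}(b).

The law of the vector therefore converges to Haar measure on a closed
subgroup, which gives positive mass to every neighbourhood of the origin.
Shrinking the disc, we obtain $t_L\to t$ with
\begin{equation}
 Lp_j(t_L)\to0\pmod{4\pi}\qquad(j=1,\dots,M).
 \label{recur}
\end{equation}
The map $t\mapsto p_1(t)$ is a local diffeomorphism. After moving $t_L$ by
$o(1/L)$, we may thus assume $p_1(t_L)\in\Lambda_0$, so that $Z_0(t_L)=0$.

\medskip\noindent{\em The other three products.}
In $\U$, let $\lambda$ be the sum of the principal logarithms of the three
factors in (\ref{prep}). This matches the principal logarithm of $P$ outside
$\U$, and it is smooth away from $\Gamma=\{\omega=y,\ \xi\ge x\}$.

Choose $\phi_0$ at which $\xi<x$ on the circle $\omega=y$. Let $\Gamma_+$ be
the part of $\Gamma$ with $\phi_0<\phi<\phi_0+\pi$, and take the $p_j$ to be
its endpoints. Choose a smooth real function $\chi$ with
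$\chi(k)+\chi(-k)=1$, equal to $1$ near $\Gamma_+$ and to $1/2$ outside $\U$.

Then $R=e^{\chi\lambda}$ equals $P$ near $\Gamma_+$ and $1$ near $-\Gamma_+$.
It is smooth in $k$ and in the temperature near $t$, and its zeroes are
$p_1,\dots,p_M$. By (\ref{half}), $Z_\sigma=\prod_{\Lambda_\sigma}R$ for
$\sigma\ne0$, with no ambiguity of sign.

We apply Lemma~\ref{theta} at $t_L$. The winding number of $R$ around the
circle $k_1={\rm const}$ is zero when that circle misses $\U$, and jumps by
$\pm1$ as it crosses each $p_j$. Therefore
\[
 \int\frac{\partial_2R}R\,d^2k=2\pi i\sum_j\pm(p_j)_1 ,
\]
and likewise with the two directions exchanged. So $I_L$ is a sum of
components of the vectors $\pm\frac i2Lp_j$, and (\ref{recur}) gives
$e^{I_L}\to1$. Hence
\[
 2Z_L(t_L)/Z_*(t_L)\longrightarrow F(t)\ne0 .
\]
Finally, $\Lambda_*$ stays at distance at least $c/L$ from the non-degenerate
zeroes $\pm p_j$, so the Riemann sums $V^{-1}\ln|Z_*(t_L)|$ tend to $f(t)$.
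This proves (\ref{good}), and Lemma~\ref{reduce} completes the proof of
Theorem~\ref{main}.

\section{Application to Various (Ising) Models}

\subsection{Square Lattice with Anisotropic Couplings}

With $S_i=\sinh2\beta J_i$ and $C_i=\cosh2\beta J_i$,
\[
 P=4(C_1C_2-S_1\cos k_1-S_2\cos k_2).
\]
At the critical point $S_1S_2=1$, and (\ref{G}) gives
\[
 a=\frac{(J_1C_2+J_2C_1)^2}{2\pi C_1C_2}.
\]
For $J_2=3J_1$, in the variable $2\sinh2\beta J_1$, this becomes
$5/16\pi\approx0.0995$. The fit of \cite{JJK} to the lowest Brascamp--Kunz
zeroes gave $0.088(7)$.

Expanding $P=0$ to third order gives
\[
 \xi/\omega^2={\rm const}-J_1\coth(2\beta_cJ_1)\cos^2\phi
 -J_2\coth(2\beta_cJ_2)\sin^2\phi+O(\omega^2).
\]
Since $J\coth2\beta_cJ$ is strictly increasing, $m=2$ whenever $J_1\ne J_2$.
For this lattice the restriction to $D$ can be removed.

\begin{theorem}\label{square}
Let $J_1\ne J_2$ be positive. As $L\to\infty$ through even values, the zeroes
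of the toroidal partition function, each weighted by $1/V$, converge to $\mu$
in the whole complex $\beta$-plane.
\end{theorem}

\begin{proof}
We verify (\ref{good}) for almost every $\beta$. For even $L$ and
$\sigma\ne0$, $Z_\sigma$ is the product of $P$ over the pairs $\pm k$. If $P$
has no real zero, its winding numbers vanish by evenness. It then has a
smooth even logarithm, and (\ref{half}) and Poisson summation apply as before.

The functions $S_1/S_2$, $(C_1C_2\pm S_1)/S_2$ and $(C_1C_2\pm S_2)/S_1$ are
non-constant and meromorphic, so they are non-real almost everywhere. For
almost every remaining $\beta$, therefore, $P$ has exactly four real zeroes
$(\pm k_1,\pm k_2)$. They are non-degenerate and share one value of $\tau$.

The map $\beta\mapsto k$ is a local diffeomorphism where
$\partial_\beta P\ne0$. This holds almost everywhere, since otherwise $k$
would be constant on an open set and $P(k;\cdot)$ would vanish identically,
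whereas $P=4$ at $\beta=0$. We may thus choose $\beta_L\to\beta$ with
$Lk(\beta_L)\in2\pi\mathbb Z^2$, so that $Z_0=0$.

Apply Lemma~\ref{theta} to $R=P$, for which $I_L=0$ by parity. Every limit
point of $2Z_L/Z_*$ has the form
\[
 1\pm\theta_2^2/\theta_3^2\pm\theta_4^2/\theta_3^2 .
\]
If this vanished, squaring and using Jacobi's identity
$\theta_2^4+\theta_4^4=\theta_3^4$ would give $\theta_2\theta_4=0$, which is
impossible. The second condition in (\ref{good}) holds as before.
\end{proof}

The area distribution obtained from the free-energy integral \cite{SK,SC} is
thus the true limit for the square lattice on these tori.

\subsection{Bathroom-Tile Lattice}

Put $u=e^{-2\beta}$ and $Y_i=1-\cos k_i$. With the origin of momentum placed
at the ferromagnetic node, the expression in \cite{MS,JJK} can be rearranged
as
\[
 P\propto(1-4u-u^4)^2+(B-C)(Y_1+Y_2)+CY_1Y_2 ,
\]
where now $B=2u(1-u)^3(1+u)(1+u^2)$ and $C=-4u^2(1-u)^4$. The critical point
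$u_c$, slightly below $1/4$, solves $1-4u-u^4=0$. In the variable $u$, the
amplitude per four-site cell is $a=4(1+u_c^3)^2/[\pi(B-C)]$.

In the local variable $v=(1-4u-u^4)/\sqrt{B-C}$, the zeroes solve
\[
 v^2+Y_1+Y_2+\gamma(v)Y_1Y_2=0,\qquad \gamma=\frac C{B-C}.
\]
Hence $\xi=-\frac18\gamma'(0)\,\omega^4\sin^22\phi+O(\omega^6)$. Moreover
$\gamma'(0)\ne0$, because
\[
 \frac d{du}\ln\left|\frac BC\right|
 =\frac2{1-u^2}+\frac{2u}{1+u^2}-\frac1u<0\qquad(0<u\le1/4).
\]
So $m=4$, and $\mathcal F$ is again an arcsine law. The locus, which appeared
nearly one-dimensional in \cite{JJK}, is an area of width of order $y^4$.
Theorem~\ref{main} shows that the full toroidal partition function has the
same limiting density near $u_c$ as a single product, as was assumed there.

\subsection{Wilson Fermions}

The free Wilson determinant is a single product, so only the analysis of
Sec.~2.1 is needed. With $\kappa$ the hopping parameter, its zeroes are
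\[
 1/2\kappa=\cos k_1+\cos k_2\pm i\sqrt{\sin^2k_1+\sin^2k_2},
\]
and we may take $q_i=\sin k_i$. At the physical point $1/2\kappa=2$,
\[
 \xi=-\tfrac12\omega^2-\tfrac18\omega^4(\cos^4\phi+\sin^4\phi)+O(\omega^6).
\]
Thus $m=4$, and counting momenta gives $G(r)=r^2/4\pi+O(r^4)$. At the doubler
point $1/2\kappa=0$ there are two nodes, with
$\xi=\pm\frac12\omega^2\cos2\phi+O(\omega^4)$. There $m=2$ and
$G(r)=r^2/2\pi+O(r^4)$. The different values of $m$ account for the visibly
broader distribution at the doubler point reported in \cite{JJK}.

\section{Conclusions}

For every periodic planar Ising ferromagnet, the zeroes of the full toroidal
partition function have a limiting density near the critical point. It lies
on an arc or fills a cusp with an even shape exponent. The finite-size density
of \cite{JJK} satisfies (\ref{est}) in both cases and for any degeneracies. It
therefore determines the specific-heat amplitude as well as the exponent
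$\alpha=0$.

Away from the critical point we have proved convergence only for the square
lattice. For a general graph, the continuation in Lemma~\ref{key} relies on
the node, and another argument would be needed. We do not claim that the
error term in (\ref{count}) is optimal.

\end{document}
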